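\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,url}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Newton}{\mathrm{Newton}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rows}{\mathrm{rows}}
\newcommand{\boxes}{\mathrm{boxes}}
\newcommand{\newword}[1]{\textbf{#1}}

\title[Schubert polynomials via the marriage theorem]{Newton polytopes of Schubert polynomials via the marriage theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fink, M\'esz\'aros and St.~Dizier that the dual character of any flagged Weyl module is supported on exactly the lattice points of a generalized permutahedron. A monomial occurs precisely when a certain bipartite graph has a perfect matching, and Hall's condition for this graph is linear in the exponent vector. The same condition yields the Schubitope inequalities of Monical, Tokcan and Yong.
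\end{abstract}

\maketitle

\section{Introduction}

Schubert polynomials \cite{LS} and key polynomials \cite{Demazure,RS} are two basic families in algebraic combinatorics. The first encodes the cohomology of the flag variety, and the second consists of the characters of Demazure modules in type~A. Monical, Tokcan and Yong \cite{MTY} conjectured that both have saturated Newton polytopes: every lattice point in the convex hull of the exponent vectors is again an exponent vector. Fink, M\'esz\'aros and St.~Dizier \cite{FMS} proved this for a common generalization, the dual character $\chi_D$ of the flagged Weyl module of a diagram $D$.

The proof in \cite{FMS} writes $\Newton(\chi_D)$ as a Minkowski sum of matroid polytopes. For saturation it then invokes \cite[Corollary 46.2c]{Schrijver}, a result from the theory of polymatroid intersection which decomposes the lattice points of any sum of integer polymatroids. The closest later work is that of Adve, Robichaux and Yong \cite{ARY}, from which other proofs can be assembled. They realize each lattice point of the Schubitope by a tableau, using an induction with several cases and a series of lemmas on parenthesis matching. They also show that an associated linear program has an integer solution whenever it is feasible, once by total unimodularity and once by a direct argument. Saturation has also been proved for key polynomials through Demazure modules \cite{BJK}, and for double Schubert polynomials through multidegrees \cite{CCMM}; these two results do not concern arbitrary diagrams.

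In this paper we prove the full theorem of \cite{FMS} from one observation. The exponent vectors of $\chi_D$ are the row counts obtained by sliding boxes of $D$ upward to distinct squares of the grid. To prescribe the row counts, supply each row with as many \emph{blanks} as it should have empty squares. Boxes and blanks must now fill the grid, which is a perfect matching problem. Hall's condition for it is a list of linear inequalities in the row counts, and linear inequalities pass to convex hulls. This proves saturation, with no need to know anything about the Newton polytope beforehand. Rank functions, submodularity and linear programming play no part, and we include the one-paragraph proof of Hall's theorem, so that no integrality result is taken on trust.

The ingredients have precedents. The description of the support in Step~1 below is the one in \cite{FMS}, and our placements of boxes are the perfect tableaux of \cite{ARY}. Schubert matroids are known to be transversal \cite{BMN}, and the link between matchings and unions of transversal matroids is classical \cite{EF}. Hall's theorem is also the usual way to find the lattice points of a sum of coordinate simplices (see \cite{Postnikov}), which covers diagrams with one box per column. Padding with dummy vertices to prescribe degrees goes back to Tutte \cite{Tutte}. Our contribution is the reduction that combines these ideas, which to our knowledge has not appeared before.

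Section~\ref{sec:bg} fixes notation. In Section~\ref{sec:main} we prove the main theorem, specialize it to Schubert and key polynomials, and recover the inequality description of their Newton polytopes.

\section{Background}
\label{sec:bg}

We recall the objects that appear in the main theorem, followed by the marriage theorem. Throughout, $[t]=\{1,\ldots,t\}$ and $[0]=\emptyset$, and $e_1,\ldots,e_n$ is the standard basis of $\mathbb{R}^n$.

\subsection{Schubert and key polynomials}
Let $s_i$ be the transposition of $i$ and $i+1$, and put $\partial_i f=(f-s_if)/(x_i-x_{i+1})$. The \newword{Schubert polynomials} $\mathfrak{S}_w$, for $w\in S_n$, are determined by the value $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ at the longest permutation and the rule $\mathfrak{S}_w=\partial_i\mathfrak{S}_{ws_i}$ when $w(i)<w(i+1)$. The \newword{key polynomials} $\kappa_\beta$, for $\beta\in\mathbb{Z}_{\geq0}^n$, are determined by $\kappa_\beta=x^\beta$ for weakly decreasing $\beta$ and the rule $\kappa_\beta=\partial_i(x_i\kappa_{s_i\beta})$ when $\beta_i<\beta_{i+1}$.

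\subsection{Diagrams}
We draw the grid $[n]\times[m]$ as a matrix, with row $1$ on top, and call its elements \newword{squares}. A \newword{diagram} is a set $D$ of squares, which are called its \newword{boxes}. (In \cite{FMS} one has $m=n$; it is convenient to allow any $m$.) We identify $D$ with its list of columns $(D_1,\ldots,D_m)$, where $D_j=\{i:(i,j)\in D\}$. The \newword{weight} of $D$ is the vector $\xi^D\in\mathbb{Z}^n$ whose $i$th entry counts the boxes in row $i$.

The \newword{Rothe diagram} of $w\in S_n$ is $D(w)=\{(i,j): j<w(i),\ i<w^{-1}(j)\}$. The \newword{skyline diagram} of $\beta\in\mathbb{Z}_{\geq0}^n$ is $D(\beta)=\{(i,j): 1\leq j\leq\beta_i\}$.

\subsection{Newton polytopes and generalized permutahedra}
The \newword{support} $\supp(f)$ of a polynomial $f$ is the set of exponent vectors of its monomials, and the \newword{Newton polytope} $\Newton(f)$ is the convex hull of this set. If $\supp(f)=\Newton(f)\cap\mathbb{Z}^n$, then $f$ has \newword{saturated Newton polytope (SNP)}.

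A polytope in $\mathbb{R}^n$ is a \newword{generalized permutahedron} if each of its edges is parallel to some $e_a-e_b$. This is one of the standard equivalent definitions of the deformations of the permutahedron; see \cite{Postnikov,PRW}.

\subsection{Schubert matroids and their polytopes}
Let $R=\{r_1<\cdots<r_p\}$ and $S=\{s_1<\cdots<s_p\}$ be subsets of $[n]$ of equal size. We write $R\leq S$ when the following equivalent conditions hold:
\begin{itemize}
\item[(a)] $r_k\leq s_k$ for all $k$;
\item[(b)] there is a bijection $\phi:S\to R$ with $\phi(s)\leq s$ for all $s\in S$;
\item[(c)] $\#(R\cap[t])\geq\#(S\cap[t])$ for all $0\leq t\leq n$.
\end{itemize}
Indeed, (a) gives (b) with $\phi(s_k)=r_k$; a map as in (b) sends $S\cap[t]$ into $R\cap[t]$, giving (c); and (c) at $t=s_k$ gives (a). For diagrams, $C\leq D$ means that $C_j\leq D_j$ for every $j$.

The sets $R\leq S$ are the bases of the \newword{Schubert matroid} $SM_n(S)$. Its \newword{matroid polytope} is
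\[P(SM_n(S))=\mathrm{Conv}\{\zeta^R:R\leq S\},\qquad\text{where }\zeta^R=\sum_{i\in R}e_i.\]

\subsection{Flagged Weyl modules}
Let $Y$ be the upper-triangular $n\times n$ matrix whose entries $y_{ij}$, $i\leq j$, are indeterminates, and let $Y^R_S$ be its submatrix with rows $R$ and columns $S$. An invertible upper-triangular matrix $g$ acts on $\mathbb{C}[Y]$ by $f(Y)\mapsto f(g^{-1}Y)$. We use the same determinantal model \cite{Magyar} as \cite{FMS}.

\begin{definition}
The \newword{flagged Weyl module} $M_D$ of a diagram $D$ is the subspace of $\mathbb{C}[Y]$ spanned by the products
\[\Delta_C=\prod_{j=1}^m\det\bigl(Y^{C_j}_{D_j}\bigr),\qquad C\leq D.\]
\end{definition}

\subsection{The marriage theorem}
Let $U$ and $T$ be finite sets, and suppose that a subset $A(u)\subseteq T$ is given for each $u\in U$. For $X\subseteq U$, put $A(X)=\bigcup_{u\in X}A(u)$.

\begin{theorem}[\cite{Hall}]\label{thm:hall}
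There is an injection $f:U\to T$ with $f(u)\in A(u)$ for all $u$ if and only if $\#X\leq\#A(X)$ for all $X\subseteq U$.
\end{theorem}

\begin{proof}[Proof \cite{HV}]
Necessity is clear. For sufficiency we induct on $\#U$, the empty case being trivial. Suppose first that $\#Z=\#A(Z)$ for some nonempty $Z\subsetneq U$. By induction, $Z$ can be matched into $A(Z)$. Also by induction, $U\setminus Z$ can be matched into $T\setminus A(Z)$, because each $X\subseteq U\setminus Z$ has
\[\#\bigl(A(X)\setminus A(Z)\bigr)=\#A(X\cup Z)-\#Z\geq\#X.\]
If there is no such $Z$, match any $u\in U$ to any element of $A(u)$ and delete both. The inequalities for nonempty subsets of $U\setminus\{u\}$ were strict, so they survive the deletion, and induction applies.
\end{proof}

\section{Supports of Dual Characters of Flagged Weyl Modules}
\label{sec:main}

\begin{definition}
The \newword{dual character} $\chi_D(x_1,\ldots,x_n)$ of $M_D$ is the trace of $\mathrm{diag}(x_1,\ldots,x_n)^{-1}$ acting on $M_D$.
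\end{definition}

The following known identities explain the interest in $\chi_D$. We use them only in Corollary~\ref{cor:schubert}.

\begin{theorem}[\cite{KP}; \cite{Demazure,RS}]\label{thm:characters}
For every $w\in S_n$ and every $\beta\in\mathbb{Z}_{\geq0}^n$, we have $\mathfrak{S}_w=\chi_{D(w)}$ and $\kappa_\beta=\chi_{D(\beta)}$.
\end{theorem}

We now prove the main theorem of \cite{FMS}, which is Theorem~7 in the arXiv version of that paper.

\begin{theorem}\label{thm:main}
For every diagram $D\subseteq[n]\times[m]$, the polynomial $\chi_D$ has SNP. Its Newton polytope is a generalized permutahedron, namely
\[\Newton(\chi_D)=\sum_{j=1}^mP(SM_n(D_j)).\]
\end{theorem}

\begin{proof}
\emph{Step 1: the support and the Minkowski sum.}
If $R\leq S$, then $\det(Y^R_S)\neq0$: by (a), the diagonal entries of $Y^R_S$ are indeterminates, and setting these to $1$ and all other indeterminates to $0$ gives the identity matrix. So each $\Delta_C$ with $C\leq D$ is nonzero. The matrix $\mathrm{diag}(x_1,\ldots,x_n)^{-1}$ multiplies $y_{ij}$ by $x_i$, and hence multiplies $\Delta_C$ by $x^{\xi^C}$. Since these eigenvectors span $M_D$,
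\begin{equation}\label{eq:support}
\supp(\chi_D)=\{\xi^C:C\leq D\}=\sum_{j=1}^m\{\zeta^R:R\leq D_j\}.
\end{equation}
Convex hulls commute with Minkowski sums, so the formula for $\Newton(\chi_D)$ follows.

\smallskip
\emph{Step 2: saturation.}
Consider any $\alpha\in\mathbb{Z}^n$ with
\begin{equation}\label{eq:size}
\alpha_1+\cdots+\alpha_n=\#D\qquad\text{and}\qquad\alpha_i\leq m\ \text{ for all }i,
\end{equation}
as is the case for every point of the support. Take $nm$ tokens: the boxes of $D$, together with $m-\alpha_i$ \newword{blanks} for each row $i$. A box $(d,j)$ may be placed on any square $(i,j)$ with $i\leq d$. A blank for row $i$ may be placed on any square of row $i$. A \newword{filling} is a placement of the tokens with exactly one on each square.

A filling exists if and only if $\alpha\in\supp(\chi_D)$. Indeed, in a filling the squares that hold boxes form a diagram $C\leq D$, by (b), and $\xi^C=\alpha$ because row $i$ holds exactly $m-\alpha_i$ blanks. Conversely, if $C\leq D$ and $\xi^C=\alpha$, then (b) places the boxes on $C$, and the blanks fill the remaining squares.

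For a set $X$ of squares, let $\rows(X)$ be the set of rows that meet $X$, and let $\boxes(X)$ be the set of boxes that may be placed on some square of $X$. Neither set depends on $\alpha$. Apply Theorem~\ref{thm:hall} with $U$ the set of squares and $A(u)$ the set of tokens allowed on $u$. As there are equally many squares and tokens, it says that a filling exists if and only if
\begin{equation}\label{eq:hall}
\#X\leq\#\boxes(X)+\sum_{i\in\rows(X)}(m-\alpha_i)\qquad\text{for all }X\subseteq[n]\times[m].
\end{equation}

Thus $\supp(\chi_D)$ is the set of integer solutions of \eqref{eq:size} and \eqref{eq:hall}. These conditions are linear in $\alpha$, so they hold throughout the convex hull of the support. Every lattice point of $\Newton(\chi_D)$ therefore lies in the support.

\smallskip
\emph{Step 3: edges.}
This is the usual exchange argument for matroid polytopes \cite{GGMS}. Let $E$ be an edge of $\Newton(\chi_D)$, with endpoints $\xi^C$ and $\xi^{C'}$, where $C,C'\leq D$. Choose $j$ with $C_j\neq C'_j$. Put $a=\min(C_j\setminus C'_j)$ and $b=\min(C'_j\setminus C_j)$, and assume by symmetry that $a<b$. Replacing $b$ by $a$ in $C'_j$ lowers none of the counts in (c). Replacing $a$ by $b$ in $C_j$ lowers only the counts with $a\leq t<b$, each by one, and for these $t$ we have $C_j\cap[t]\supsetneq C'_j\cap[t]$. So both new columns are $\leq D_j$, and the points
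\[\xi^C-(e_a-e_b)\qquad\text{and}\qquad\xi^{C'}+(e_a-e_b)\]
lie in $\Newton(\chi_D)$. Their midpoint is that of $E$. Since $E$ is a face, it contains both points, and so it is parallel to $e_a-e_b$.
\end{proof}

\begin{example}
Let $n=3$, $m=2$ and $D=(\{1,3\},\{2\})$, with boxes $p=(1,1)$, $q=(3,1)$ and $r=(2,2)$. For $\alpha=(2,1,0)$ the three rows receive $0$, $1$ and $2$ blanks, drawn as $\circ$. The diagram and a filling are
\[
\begin{array}{|c|c|}\hline p& \\ \hline &r\\ \hline q& \\ \hline\end{array}
\qquad\longrightarrow\qquad
\begin{array}{|c|c|}\hline p&r\\ \hline q&\circ\\ \hline \circ&\circ\\ \hline\end{array}
\]
so $x_1^2x_2$ occurs in $\chi_D$. No box may be placed on the square $(3,2)$, so \eqref{eq:hall} for $X=\{(3,2)\}$ reads $1\leq2-\alpha_3$. Hence no monomial of $\chi_D$ is divisible by $x_3^2$.
\end{example}

Theorems~\ref{thm:characters} and~\ref{thm:main} give the following.

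\begin{corollary}\label{cor:schubert}
Every Schubert polynomial and every key polynomial has SNP, and its Newton polytope is a generalized permutahedron.
\end{corollary}

This recovers Conjectures 3.10 and 5.1 of \cite{MTY}. The system \eqref{eq:hall} also gives the second theorem of \cite{FMS}, which settled Conjectures 3.9 and 5.13 of \cite{MTY} on the inequalities defining these polytopes.

Given $I\subseteq[n]$ and $j\in[m]$, run through $i=1,\ldots,n$, writing a left parenthesis if $i\in I\setminus D_j$, a right parenthesis if $i\in D_j\setminus I$, and a star if $i\in I\cap D_j$. Let $\theta^j_D(I)$ be the number of stars plus the number of matched pairs of parentheses, and put $\theta_D=\sum_j\theta_D^j$.

\begin{definition}[\cite{MTY}]
The \newword{Schubitope} $\mathcal{S}_D$ consists of those $\alpha\in\mathbb{R}^n_{\geq0}$ with $\sum_{i=1}^n\alpha_i=\#D$ and $\sum_{i\in I}\alpha_i\leq\theta_D(I)$ for all $I\subseteq[n]$.
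\end{definition}

\begin{theorem}\label{thm:schubitope}
For every diagram $D$, we have $\mathcal{S}_D=\Newton(\chi_D)$.
\end{theorem}

\begin{proof}
After row $t$, the excess of right over left parentheses in column $j$ is $\#(D_j\cap[t])-\#(I\cap[t])$. A right parenthesis is unmatched exactly when it takes this excess, initially $0$, to a new maximum. So the number of unmatched right parentheses is the largest value of the excess. Subtracting it from $\#D_j$ gives
\begin{equation}\label{eq:theta}
\theta_D^j(I)=\min_{0\leq t\leq n}\bigl(\#(I\cap[t])+\#(D_j\setminus[t])\bigr).
\end{equation}
If $C\leq D$, then (c) gives $\#(C_j\setminus[t])\leq\#(D_j\setminus[t])$ for all $t$, whence $\#(C_j\cap I)\leq\theta_D^j(I)$. Summing over $j$ and using \eqref{eq:support}, we get $\Newton(\chi_D)\subseteq\mathcal{S}_D$.

Next let $\alpha$ be a lattice point of $\mathcal{S}_D$. Taking $t=n$ in \eqref{eq:theta} shows that $\alpha_i\leq\theta_D(\{i\})\leq m$, so \eqref{eq:size} holds. Given a set $X$ of squares, put $I=\rows(X)$, and let $t_j\in\{0,\ldots,n\}$ be largest such that $X$ has no square in the first $t_j$ rows of column $j$. In that column, $X$ has at most $\#(I\setminus[t_j])$ squares and $\boxes(X)$ has exactly $\#(D_j\setminus[t_j])$ boxes. Therefore
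\[
\sum_{i\in I}\alpha_i\leq\sum_{j=1}^m\bigl(\#(I\cap[t_j])+\#(D_j\setminus[t_j])\bigr)\leq m\cdot\#I-\#X+\#\boxes(X).
\]
This is \eqref{eq:hall}, so $\alpha\in\supp(\chi_D)$.

Finally, let $v$ be a vertex of $\mathcal{S}_D$. It is rational, so $kv\in\mathbb{Z}^n$ for some integer $k\geq1$. Let $D'$ consist of $k$ copies of $D$ side by side. Then $\mathcal{S}_{D'}=k\mathcal{S}_D$, and the previous paragraph applied to $D'$ gives $kv=\xi^C$ for some $C\leq D'$. Cutting $C$ into $k$ diagrams, each $\leq D$, expresses $v$ as an average of points of $\supp(\chi_D)$. Hence $\mathcal{S}_D\subseteq\Newton(\chi_D)$.
\end{proof}

The statement about lattice points in the second paragraph of this proof is the substantial direction of \cite[Theorem 2.13]{ARY}.

\end{document}
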